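# Random walk on marked Galton–Watson trees: a necessary and sufficient condition for the central limit theorem, and its exact rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** With no moment, ellipticity or non-lattice assumption, we determine all marked Galton–Watson environments for which the height of the random walk converges to reflected Brownian motion. This happens if and only if the additive martingale converges in mean to a limit $W$ in the domain of attraction of the normal law. In that case we also prove a quenched local limit theorem for the position of the walk. When $\mathbf EW^2<\infty$, the quenched Kolmogorov distance at time $n$ has exact order $\mathbf E[W^2\min(1,W/\sqrt n)]$.

## 1. Introduction

### The model

We use the model of Faraud [F]. Let $(A_1,\dots,A_N)$ be a random finite sequence of positive numbers with $\mathbf EN\in(1,\infty]$. We allow $N=0$. Starting from a root $o$, each vertex independently receives children, with marks $A_x$, according to this law. The marked tree $\omega$ has law $\mathbf P$, and $\mathbf P^*$ is this law conditioned on survival.

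Write $|x|$ for the height of $x$ and $x^-$ for its parent, and put
$$w_x=\prod_{o<y\le x}A_y,\qquad D_x=\sum_{y^-=x}A_y,\qquad D=D_o,\qquad \rho(t)=\mathbf E\sum_{i\le N}A_i^t .$$
The walk $(X_n)$ starts at $o$ and has conductance $w_x$ on the edge $\{x^-,x\}$. Its reversible measure is $\nu(o)=D$ and $\nu(x)=w_x(1+D_x)$ for $x\neq o$. Its quenched law is $P_\omega$, and $\mathbb P^*=\int P_\omega\,\mathbf P^*(d\omega)$.

If $\rho(1)=1$, then $Y_k=\sum_{|x|=k}w_x$ is a martingale. Let $W$ be its limit and $L(u)=\mathbf E[W^2;W\le u]$. Let $Z$ be a standard Brownian motion and $p(y)=\sqrt{2/\pi}\,e^{-y^2/2}$ the density of $|Z_1|$. Congruences are modulo 2.

### Known results

Suppose $\rho(1)=1$ and $\rho'(1)<0$, and let $\kappa=\inf\{t>1:\rho(t)\ge1\}$. Convergence of the rescaled height to $|Z|$ is known in the following cases.

* Peres and Zeitouni [PZ] proved it for constant marks, and Dembo and Sun [DS] extended this to multi-type trees.
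* Faraud [F] proved it under ellipticity assumptions, for $\kappa>8$ (quenched) and $\kappa>5$ (annealed).
* Aïdékon and de Raphélis [AR] proved it, quenched and jointly with the trace of the walk, for $\kappa>2$ and $\mathbf ED^2<\infty$.
* De Raphélis [R] proved it for $\kappa=2$, on the scale $\sqrt{n/\log n}$, for non-lattice marks satisfying
$$\rho(1)=\rho(\kappa)=1,\qquad \mathbf E\sum_iA_i^\kappa\log^+A_i<\infty,\qquad \mathbf ED^\kappa<\infty. \tag{1.1}$$
* Qian and Xiao [QX] treat constant marks when $\mathbf P(N>u)$ is regularly varying with index $-2$.

The papers [R, QX] also obtain non-Brownian limits for indices below 2. Hu [Hu] and Kagan [K] found the asymptotics of the probability of being at the root.

All these conditions are sufficient conditions. To my knowledge, no converse, no Gaussian local limit theorem away from the root, and no rate of convergence was known.

### New results

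**Theorem 1.** *For every law of $(A_1,\dots,A_N)$ with $\mathbf EN>1$, the following are equivalent.*

*(a) For some deterministic $a_n>0$, $(|X_{\lfloor nt\rfloor}|/a_n)_{t\ge0}\Rightarrow(|Z_t|)_{t\ge0}$ under $\mathbb P^*$.*

*(b) For some deterministic $a_n>0$, this convergence holds under $P_\omega$ for $\mathbf P^*$-a.e. $\omega$.*

*(c) $\rho(1)=1$, $\mathbf EW=1$, and $L$ is slowly varying at infinity.*

*In that case $a_n\sim n/c_n$, where $c_n\to\infty$ satisfies $nL(c_n)\sim c_n^2$. Moreover, for $\mathbf P^*$-a.e. $\omega$,*
$$\sum_{x:\,|x|\equiv n}\Big|P_\omega(X_n=x)-\frac{\nu(x)}{Wa_n}\,p\Big(\frac{|x|}{a_n}\Big)\Big|\longrightarrow0 .\tag{1.2}$$
*Jointly with (b), the tree $\{X_0,\dots,X_n\}$, with distances divided by $a_n$, converges in the Gromov–Hausdorff sense to the real tree coded by $(|Z_t|)_{t\le1}$.*

**Theorem 2.** *Assume $\rho(1)=1$, $\mathbf EW=1$ and $\eta:=\mathbf EW^2<\infty$. Put $a_n=\sqrt{n/\eta}$ and*
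$$\Delta_n=\mathbf E\big[W^2\min(1,W/\sqrt n)\big].$$
*For $\mathbf P^*$-a.e. $\omega$ there is $K<\infty$ such that, for all large $n$,*
$$\sum_{k\ge0,\ k\equiv n}\Big|P_\omega(|X_n|=k)-\frac2{a_n}\,p\Big(\frac k{a_n}\Big)\Big|\le K\Delta_n,\tag{1.3}$$
$$K^{-1}\Delta_n\le\sup_{y\ge0}\big|P_\omega(|X_n|\le ya_n)-P(|Z_1|\le y)\big|\le K\Delta_n.\tag{1.4}$$

The hypothesis of Theorem 2 is equivalent to $\rho(1)=1$, $\rho(2)<1$, $\mathbf ED^2<\infty$, so it covers the whole diffusive regime. Its rates concern the law at a single time. It is an analogue of the classical two-sided bounds for sums of independent variables [Ha].

**Examples.** Liu [L, Theorem 2.2] proved that (1.1) implies $\mathbf P(W>u)\asymp u^{-\kappa}$, whether or not the marks are lattice.

1. The exact order in (1.4) is $n^{-1/2}$ if and only if $\mathbf EW^3<\infty$. Under (1.1), it is $n^{-1/2}\log n$ for $\kappa=3$ and $n^{1-\kappa/2}$ for $2<\kappa<3$.
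2. Theorem 1 covers the lattice case of $\kappa=2$, excluded in [R]. It also identifies the constant in [R]: if $\mathbf P(W>u)\sim c_Wu^{-2}$, then $a_n\sim\sqrt{n/(c_W\log n)}$.
3. For constant marks $1/\mathbf EN$, Bingham and Doney [BD] showed that $L$ is slowly varying if and only if $\mathbf E[N^2;N\le u]$ is. So the critically biased walk has a Brownian limit exactly when the latter function is slowly varying.

**Method and credit.** We analyse the resolvent of the walk at real and complex arguments. The recursion (2.1), the limit $B/b\to W$ in Lemma 2, and the finite-variance asymptotics of $b$ appear in [Hu]. Lemma 1 is the convex comparison of Hu and Shi [HS1, Hu]. The stopping line in §4 is modelled on [HS2], and the backtracking estimate at the end of §3 on [PZ, F]. We prove the versions we need. Standard facts on regular variation are in [BGT].

## 2. The resolvent

Constants $c,C>0$ and $\theta\in(0,1)$ are deterministic, while $K<\infty$ may depend on $\omega$. All may change from line to line. We write $\|\cdot\|_q$ for the $L^q(\mathbf P)$ norm and $\|\cdot\|$ for the $\ell^2(\nu)$ norm. The transition operator $P$ is a self-adjoint contraction of $\ell^2(\nu)$. Put
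$$\nabla v_x=v_x-v_{x^-},\qquad \psi(u)=\frac{u^2}{1+u}.$$
On $[0,\infty)$, $\psi$ is increasing, convex and 1-Lipschitz, and $\psi(u)\le u^s$ for $1\le s\le2$.

For a functional $\phi$ of marked trees, $\phi_x$ is its value on the subtree rooted at $x$, and
$$\mathsf S_k\phi=\sum_{|x|=k}w_x\phi_x .$$
If a functional refers to the parent of the root, we adjoin a parent $o^-$ by an edge of conductance 1.

If the walk is recurrent, an excursion from $o$ steps from $x^-$ to $x$ on average $w_x/D$ times, and its law is invariant under time reversal.

Let $\alpha^{(m)}_x$ be the probability that the walk from $x$ reaches height $|x|+m$ before $x^-$, and let $s_m=\mathbf E\alpha^{(m)}$. Then $\alpha^{(0)}=1$ and $\alpha^{(m+1)}=\mathsf S_1\alpha^{(m)}/(1+\mathsf S_1\alpha^{(m)})$.

### 2.1 Identities

In the rest of §2 assume $\rho(1)=1$. Then $s_m-s_{m+1}=\mathbf E\psi(\mathsf S_1\alpha^{(m)})\ge\psi(s_m)$. So $s_m\to0$ and the walk is recurrent.

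For $0<z<1$ let $\varepsilon=1-z^2$. With $T_y$ the hitting time of $y$, define
$$f_x=E_x[z^{T_{x^-}}],\quad \beta=1-zf,\quad B=\mathsf S_1\beta,\quad F_x=\prod_{o<y\le x}f_y,$$
$$b=\mathbf EB=\mathbf E\beta,\qquad \mu=\varepsilon/b,\qquad\gamma=z/(1+\mu).$$
We regard $\beta,B,b,\mu$ as functions of $\varepsilon$. The Markov property gives
$$f=\frac z{1+B},\qquad \beta=\frac{\varepsilon+B}{1+B}.\tag{2.1}$$

Let $\varsigma$ be the spectral measure at $x$ of the walk killed at $x^-$. Then $zf_x=\frac{z^2}{1+D_x}\int\frac{\varsigma(dt)}{1-z^2t^2}$, which tends to 1 as $z\uparrow1$. So $\varsigma(dt)/((1+D_x)(1-t^2))$ is a probability measure. If $\sigma_x$ is its image under $s=1-t^2$, then
$$\beta_x(\varepsilon)=\int_{(0,1]}\frac{\varepsilon}{s+(1-s)\varepsilon}\,\sigma_x(ds).\tag{2.2}$$
Thus $B$ and $b$ are concave and nondecreasing, $b$ strictly so, while $B/\varepsilon$ and $b/\varepsilon$ are nonincreasing. Also $B\ge\varepsilon D$ and $\varepsilon\le b\le1$.

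Formula (2.2) extends these functions holomorphically to $\varepsilon\notin(-\infty,0]$. The integrand has argument between $0$ and $\arg\varepsilon$, hence so do $B$ and $b$. For $|\arg\varepsilon|\le5\pi/6$, the modulus of the integrand is comparable to its value at $|\varepsilon|$. In that sector we therefore have, with absolute constants,
$$|B(\varepsilon)|\asymp B(|\varepsilon|),\qquad |b(\varepsilon)|\asymp b(|\varepsilon|),\qquad|1+B|\asymp1+|B|.\tag{2.3}$$
The variable $\xi=B-\beta=(B^2-\varepsilon)/(1+B)$ is centred. Hence
$$\mathbf E\psi(B)=\varepsilon\,\mathbf E\frac1{1+B},\qquad\text{and for real }\varepsilon,\quad \frac\varepsilon{1+b}\le\mathbf E\psi(B)\le\varepsilon.\tag{2.4}$$

On survival, let $\iota=\mathbf 1_o/\nu(o)$ and $u_n=P^n\iota$, so that $P_\omega(X_n=x)=\nu(x)u_n(x)$. We have $(I-zP)F=B\iota$, and therefore
$$G(z):=(I-zP)^{-1}\iota=F/B.\tag{2.5}$$
By analytic continuation this holds whenever $z^2\notin[1,\infty)$. Put
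$$U_k=\sum_{|x|=k}w_xF_x,\qquad J_k=\sum_{|x|=k}w_xF_xB_x,\qquad d_k=J_k-bU_k .$$
Let $Q_k$ be the continuation of $\sum_nz^nP_\omega(|X_n|=k)$. Since $D=B+z\mathsf S_1f$,
$$BQ_k=\sum_{|x|=k}\nu(x)F_x=U_k\mathbf 1_{k\ge1}+J_k+zU_{k+1}.\tag{2.6}$$
We have $J_0=B$. Since $z\beta=f\cdot(\varepsilon+B)$, for $k\ge1$,
$$zJ_{k-1}=J_k+\varepsilon U_k,\qquad\text{that is,}\qquad J_k=\gamma J_{k-1}+\frac\mu{1+\mu}d_k.\tag{2.7}$$
Let $\Phi^{(m)}=\mathsf S_m(B-b)$. Writing $F_x=1+\sum_{o<y\le x}\nabla F_y$ gives
$$d_k=\Phi^{(k)}+\sum_{1\le|y|\le k}w_y\,\nabla F_y\,\Phi_y^{(k-|y|)}.\tag{2.8}$$

### 2.2 Moment estimates

In this subsection assume also
$$\rho(q_0)<1\quad\text{and}\quad\mathbf ED^{q_0}<\infty\qquad\text{for some }q_0\in(1,2].\tag{H}$$
For $q\in(1,q_0]$ we have $\rho(q)<1$. The von Bahr–Esseen inequality says that $E|\sum V_i|^q\le2\sum E|V_i|^q$ for independent centred real variables. Applied conditionally on the first $m$ generations, it gives
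$$\|\mathsf S_m\phi\|_q\le4\rho(q)^{m/q}\|\phi\|_q\qquad\text{if }\mathbf E\phi=0.\tag{2.9}$$
Taking $\phi=D-1$ shows that $Y_m\to W$ in $L^{q_0}$. Thus $\mathbf EW=1$. Also $W>0$ $\mathbf P^*$-a.s., since $\mathbf P(W=0)<1$ is a fixed point of the offspring generating function. The $\nu$-mass of level $k\geq1$ is $Y_k+Y_{k+1}$, which tends to $2W$.

Write $V\preceq V'$ for the convex order.

**Lemma 1.** *We have $\alpha^{(m)}/s_m\preceq W$, and $B/b\preceq W$ for $0<\varepsilon<1$.*

*Proof.* Let $\varphi(u)=(\varepsilon+u)/(1+u)$ with $0\le\varepsilon<1$. For $V\ge0$ with finite positive mean, the increasing functions $u/\mathbf EV$ and $\varphi(u)/\mathbf E\varphi(V)$ have equal means under the law of $V$. Their difference is convex and nonpositive at 0, so it changes sign at most once, from negative to positive. The single-crossing criterion gives $\varphi(V)/\mathbf E\varphi(V)\preceq V/\mathbf EV$.

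Set $\beta^{(0)}=1$ and $\beta^{(m+1)}=\varphi(\mathsf S_1\beta^{(m)})$. Weighted sums of independent variables preserve convex order. By induction,
$$\beta^{(m+1)}/\mathbf E\beta^{(m+1)}\preceq \mathsf S_1\beta^{(m)}/\mathbf E\beta^{(m)}\preceq Y_{m+1}\preceq W.$$
For $\varepsilon=0$, $\beta^{(m)}=\alpha^{(m)}$. For $\varepsilon>0$, $\varphi$ is a strict contraction, so $\beta^{(m)}\to\beta$ in $L^1$. ∎

By (2.4), Jensen's inequality and Lemma 1, $\psi(b)\le\varepsilon\le2\mathbf E\psi(bW)\le Cb^{q_0}$. Hence $b+\mu\le C\varepsilon^c$ for real $\varepsilon$. Put $\Theta_q(s)=\mathbf E[\psi(sW)^q]$.

**Lemma 2.** *Let $0<|\varepsilon|\le1/2$, $|\arg\varepsilon|\le5\pi/6$ and $q\in(1,q_0]$. Then*
$$\mathbf E|B-bW|^q\le C\,\mathbf E[\psi(B(|\varepsilon|))^q]\le C\,\Theta_q(b(|\varepsilon|)).\tag{2.10}$$
*If $q_0\ge3/2$, then*
$$|\mathbf E\psi(B)-\mathbf E\psi(bW)|\le C\,\Theta_{3/2}(b(|\varepsilon|)).\tag{2.11}$$
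*As $\varepsilon\downarrow0$, $\|B/b-W\|_1\le C\varepsilon^c$ and $B/b\to W$ a.s.*

*Proof.* We have $\mathsf S_{m-1}B=\mathsf S_mB-\mathsf S_m\xi$, and $\mathsf S_mB\to bW$ in $L^q$ by (2.9). Thus $B-bW=-\sum_{m\ge1}\mathsf S_m\xi$, which has norm at most $C\|\xi\|_q$. By (2.3), $|\xi|\le C(\psi(B(|\varepsilon|))+|\varepsilon|)$. Now (2.4) and Lemma 1 give (2.10).

On the convex cone of arguments between $0$ and $\arg\varepsilon$,
$$|\psi(u)-\psi(v)|\le C|u-v|\min(1,|u|+|v|).$$
Also $\min(1,u)^3\le C\psi(u)^{3/2}$ for $u\ge0$. Hölder's inequality with exponents $3/2$ and $3$, together with (2.10), gives (2.11).

For $q<q_0$ we have $\Theta_q(s)\le Cs^{q_0}$, so $\|B/b-W\|_q\le Cb^{q_0/q-1}\le C\varepsilon^c$. Borel–Cantelli gives a.s. convergence along $\varepsilon=r^j$ for every rational $r\in(0,1)$. Between consecutive terms, $B$ and $b$ change by a factor at most $1/r$. Let $r\uparrow1$. ∎

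**Lemma 3.** *For real $\varepsilon\le1/2$ and all $k$,*
$$\mathbf E|U_k-\gamma^kW|\le C(\theta^k+\varepsilon^c).\tag{2.12}$$
*Almost surely, for every $s>0$, as $\varepsilon\downarrow0$,*
$$\mu\sum_x\nu(x)F_xe^{-s\mu|x|}\longrightarrow\frac{2W}{1+s}.\tag{2.13}$$

*Proof.* We have $|\nabla F_y|\le1-f_y\le\beta_y\le1$. By (2.9) and Lemma 1, $\|\Phi^{(m)}\|_{q_0}\le Cb\theta^m$. By Hölder's inequality, $\mathbf E[\beta|\Phi^{(m)}|]\le Cb^{2-1/q_0}\theta^m$. So (2.8) gives $\mathbf E|d_k|\le Cb(\theta^k+\varepsilon^c)$.

Solving (2.7), and using $\frac\mu{1+\mu}\sum_{j\ge0}\gamma^j\le1$, we get $\mathbf E|J_k-\gamma^kB|\le Cb\varepsilon^c$. Since $U_k=(J_k-d_k)/b$, Lemma 2 gives (2.12).

Next, $\mathbf EJ_k\le b$ and $\gamma=1-\mu(1+O(\varepsilon^c))$. By (2.6) and (2.12), the two sides of (2.13) differ by $O(\varepsilon^c)$ in $L^1$. The sum in (2.13) is monotone in $\varepsilon$, and $\mu(r\varepsilon)/\mu(\varepsilon)\in[r,1]$. We conclude along geometric sequences as in Lemma 2, first for rational $s$ and then for all $s$ by monotonicity. ∎

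### 2.3 Complex arguments

Write $z=e^{-\lambda}$ and $h=|\lambda|^{1/2}$, so that $\varepsilon=2\lambda(1+O(h^2))$. Fix a small $r>0$ and let
$$\Sigma=\{0<|\lambda|\le r,\ |\arg\lambda|\le3\pi/4\}.$$
For small $r$, the conditions on $\varepsilon$ in Lemma 2 hold on the larger set $\Sigma'=\{0<|\lambda|\le2r,\ |\arg\lambda|\le4\pi/5\}$. The next lemma is a weighted energy estimate of Agmon type.

**Lemma 4.** *On survival, for $\lambda\in\Sigma$,*
$$|\lambda|\,\|F\|^2+\sum_{x\ne o}w_x|\nabla F_x|^2(1+h|x|)^2\le C|B|.$$

*Proof.* Let $\zeta=e^\lambda-1$. By (2.5), for $v\in\ell^2(\nu)$,
$$\zeta\langle F,v\rangle+\sum_{x\ne o} w_x\nabla F_x\overline{\nabla v_x}=z^{-1}B\,\overline{v_o}.$$
For $a,a'\ge0$ we have $|\zeta a+a'|\ge c(|\lambda|a+a')$. Taking $v=F$ proves the bound without the weight.

Next take $v=\ell^2F$ with $\ell_x=\min(h|x|,R)$, and let $I=\sum w_x\ell_x^2|\nabla F_x|^2$. We have $v_o=0$, $\nabla v_x=\ell_x^2\nabla F_x+F_{x^-}\nabla(\ell^2)_x$, and $|\nabla(\ell^2)_x|\le2h\ell_x$. Hence $I\le Ch\sqrt I\,\|F\|$, so $I\le C|B|$. Let $R\to\infty$. ∎

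Let $\Gamma$ be the contour, oriented upwards, formed by the rays $\{ue^{\pm2\pi i/3}:u\ge1\}$ and the unit arc through 1 that joins them. Let $\Gamma_n=(\Gamma/n)\cap\Sigma$. Then, with the error measured in $\ell^2(\nu)$,
$$u_n(x)=\mathbf 1_{|x|\equiv n}\,\frac1{\pi i}\int_{\Gamma_n}e^{n\lambda}G_x(e^{-\lambda})\,d\lambda+O(Ke^{-cn}).\tag{2.14}$$
Indeed, for $|x|\equiv n$ the integrand has period $i\pi$. Cauchy's formula gives the exact identity with the segment from $1/n-i\pi/2$ to $1/n+i\pi/2$ as contour. Deform this segment into $\Gamma_n$, two vertical segments on $\operatorname{Re}\lambda=-r/2$, and two horizontal segments. The horizontal contributions cancel. On the vertical segments $1/z$ stays away from the real axis, so $\|G\|\le K$.

We also use the classical Laplace inversion
$$\frac1{\pi i}\int_\Gamma e^se_s(y)\,ds=p(y),\qquad e_s(y):=\frac{e^{-y\sqrt{2s}}}{\sqrt{2s}}.\tag{2.15}$$

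## 3. Sufficiency in Theorem 1

Assume (c). We prove (b) and the additional assertions. Clearly (b) implies (a).

**Step 1: the scale.** Slow variation of $L$ gives, for $q<2$,
$$\mathbf E[W^3;W\le u]=o(uL(u)),\qquad \mathbf E[W^q;W>u]=o(u^{q-2}L(u)).$$
So for $1<q<2$, Jensen's inequality gives $\mathbf ED^q\le\mathbf EW^q<\infty$. Moreover $W=\mathsf S_1W$, and with positive probability this sum has two positive terms. Hence $\mathbf EW^q>\rho(q)\mathbf EW^q$. Thus (H) holds with $q_0=3/2$. If $\mathbf EW^2<\infty$, the same argument gives (H) with $q_0=2$.

Both $\psi(u)^{3/2}$ and $|\psi(u)-u^2\mathbf 1_{u\le1}|$ are at most $\min(u^3,u^{3/2})$. So (2.4) and (2.11) give
$$\varepsilon\sim b^2L(1/b)\qquad(\varepsilon\downarrow0).\tag{3.1}$$
Therefore $b$ and $\mu$ are regularly varying at 0 with index $1/2$. We take $a_n=nb(1/n)=1/\mu(1/n)$, which is asymptotic to $n/c_n$.

**Step 2: the resolvent is asymptotically a function of the height.** For real $z$,
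$$\|G\|^2=\langle\iota,(I-zP)^{-2}\iota\rangle=\frac d{dz}\frac zB .$$
Thus $\|F\|^2=B+2z^2B'(\varepsilon)$. On survival, $B\sim Wb$ is concave and regularly varying, so $B'\sim B/(2\varepsilon)$ by the monotone density theorem. Hence $\mu\|F\|^2\to W$.

By (2.13), $\mu\langle F,e^{-\mu|\cdot|}\rangle\to W$. Since the level masses tend to $2W$, also $\mu\|e^{-\mu|\cdot|}\|^2\to W$. Expanding the square gives
$$\mu\|F-e^{-\mu|\cdot|}\|^2\to0 .$$

Define $g_{n,s}=(Wa_n/n)\,G(e^{-s/n})$. For real $s>0$ and $z=e^{-s/n}$, we have $a_n\mu\to\sqrt{2s}$ and $Wa_n/(nB)\to1/\sqrt{2s}$. Thus the functions $g_{n,s}$ are bounded uniformly in $n$, and
$$a_n^{-1/2}\big\|g_{n,s}-e_s(|\cdot|/a_n)\big\|\to0.\tag{3.2}$$

**Step 3: the local limit theorem.** For $s\in n\Sigma$, (2.3) and monotonicity give $|B|\ge c\min(1,|s|)B(1/n)$. By Lemma 4, the left side of (3.2) is then at most $K\max(1,|s|^{-1})$. Vitali's theorem, applied to scalar products with an arbitrary sequence of unit vectors, extends (3.2) to all $s\ne0$ with $|\arg s|<3\pi/4$. By (2.14), (2.15) and dominated convergence,
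$$\big\|Wa_nu_n-\mathbf 1_{|\cdot|\equiv n}\,p(|\cdot|/a_n)\big\|=o(a_n^{1/2}).\tag{3.3}$$
By Cauchy–Schwarz, the part of (1.2) with $|x|\le Ra_n$ tends to 0 for each $R$. The approximating measure has total mass tending to 1, and its mass on this region tends to $\int_0^Rp$. Letting $R\to\infty$ proves (1.2).

**Step 4: tightness.** Adjoin $o^-$, let $\tau$ be the hitting time of level $2m$, and put $\chi=E_o[z^\tau;\tau<T_{o^-}]$. By reversibility, the expected $z$-discounted number of steps from $y^-$ to $y$ before $T_{o^-}$ is $w_yF_{y^-}/(1+B)$. Decomposing at the last step from level $m-1$ to level $m$ before $\tau$ gives
$$\chi\le\sum_{|y|=m}w_yF_{y^-}\alpha^{(m)}_y .$$
We have $F\le1$ and $\sum_{|y|=m}w_yF_{y^-}=(U_m+J_m)/z$. Hölder's inequality with exponents $3$ and $3/2$, Lemma 1 and (2.12) yield
$$\mathbf E\chi\le Cs_m(\gamma^m+\theta^m+\varepsilon^c)^{1/3}.\tag{3.4}$$

Also $\alpha^{(2m)}-\chi=E_o[1-z^\tau;\tau<T_{o^-}]\le\beta$. Choose $\varepsilon_m$ with $\mu(\varepsilon_m)=R_0/m$, where $R_0$ is a large constant. Then (3.4) gives $s_{2m}\le b(\varepsilon_m)+s_m/8$ for large $m$. The sequence $b(\varepsilon_m)$ is regularly varying with index $-1$. Iterating along powers of 2 and using monotonicity of $s_m$, we get $s_m\le Cb(\varepsilon_m)$. Hence
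$$\limsup_n\frac{s_{\lceil\delta a_n\rceil}}{b(1/n)}\le\frac C\delta\qquad\text{for all }\delta>0.\tag{3.5}$$

Fix $t$ and consider the excursions from $o$ begun by time $tn$. By (2.5), their expected number is at most $e^tD/B(1/n)$. Let $\phi_x$ be the probability of some event, which may depend on $n$, for the walk started at $x$ and stopped at $x^-$. Count the steps $x^-\to x$ with $|x|=k$ in these excursions that are followed by this event. By Wald's identity, the expected count is at most $e^t\mathsf S_k\phi/B(1/n)$.

If $k=k_n\ge ca_n$, then (2.9) and Borel–Cantelli give $\mathsf S_k\phi=Y_k\mathbf E\phi+o(1/n)$ a.s. So $\mathbf P^*$-a.s. the upper limit of the expected count is at most
$$e^t\limsup_n\mathbf E\phi/b(1/n).\tag{3.6}$$
We use this twice, with rational parameters.

First take $k=m=\lceil Ra_n\rceil$ and $\phi=\alpha^{(m)}$. This gives
$$\limsup_nP_\omega\Big(\max_{j\le tn}|X_j|\ge3Ra_n\Big)\le Ce^t/R.$$

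Next take $m=\lceil\delta a_n\rceil$, and let $k$ be a fixed positive multiple of $m$. A *fast crossing* is a passage between levels $k-1$ and $k+2m$ that takes at most $\vartheta n$ steps and stays strictly between these levels at intermediate times. For upward crossings we can use $\phi\le e\chi$ with $z=e^{-1/(\vartheta n)}$. By (3.4)–(3.6), the upper limit of their expected number is at most
$$Ce^t\delta^{-1}\exp\big(-\tfrac\delta3\sqrt{2/\vartheta}\big).$$
Time reversal of excursions gives the same bound for downward crossings. The bound tends to 0 as $\vartheta\downarrow0$.

An oscillation of the height by $3m$ within $\vartheta n$ steps, below level $3Ra_n$, forces a fast crossing for one of at most $3R/\delta$ values of $k$. Hence $|X_{\lfloor n\cdot\rfloor}|/a_n$ is tight under $P_\omega$, with continuous limit points.

**Step 5: identification.** Let $H$ be a limit point. For $s>0$ put $v_n=e^{-s/n}g_{n,s}-e^{-1/n}g_{n,1}$. Since $(P-I)zG=(1-z)G-\iota$, the terms at the root cancel:
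$$(P-I)v_n=(1-e^{-s/n})g_{n,s}-(1-e^{-1/n})g_{n,1}.$$
By (3.3), $\|u_{\lfloor nt\rfloor}\|=O(a_n^{-1/2})$ for each $t>0$. So (3.2) and Cauchy–Schwarz give
$$E_\omega\big|g_{n,s}(X_{\lfloor nt\rfloor})-e_s(|X_{\lfloor nt\rfloor}|/a_n)\big|\to0 .$$
The martingales $v_n(X_k)-\sum_{j<k}(P-I)v_n(X_j)$ are uniformly bounded for $k\le tn$. Passing to the limit, $v(H_t)-\frac12\int_0^tv''(H_u)\,du$ is a martingale for $v=e_s-e_1$.

These functions satisfy $v'(0)=0$, so they lie in the domain of the generator of $|Z|$ on $C_0[0,\infty)$. Moreover $v-\frac12v''=(1-s)e_s$, and these exponentials span a dense subspace. So the functions $v$ span a core. The martingale problem for a core of a Feller generator has a unique solution [EK, Theorem 4.4.1]. Since $H_0=0$, $H$ has the law of $|Z|$.

**Step 6: the trace.** Let $m=\lceil\log^2n\rceil$. For $|x|>m$, let $y$ be the ancestor of $x$ at distance $m$. By reversibility, the probability of hitting $x$ within $n$ steps is at most $nw_x/D$ from $o$, and at most $\min(1,nw_x/w_y)$ from $y$. So the probability that the walk visits $x,y,x$ in this order by time $n$, for some $x$, is at most
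$$D^{-1}\sum_{m<|x|\le n}nw_x(nw_x/w_y)^{1/2}.$$
The sum has mean at most $n^{5/2}\rho(3/2)^m$. This is summable in $n$, so the sum tends to 0 a.s.

When no such visit occurs, for all $i\le j\le n$ the last common ancestor of $X_i$ and $X_j$ has height within $m$ of $\min_{i\le l\le j}|X_l|$. So the graph distance differs by at most $2m=o(a_n)$ from the distance coded by the height process. The coded tree depends continuously on the coding function, and the joint convergence follows. ∎

## 4. Necessity in Theorem 1

Assume (a), and nothing else about the marks. Convergence of types gives $a_{\lfloor nt\rfloor}/a_n\to\sqrt t$. So $a_n$ is regularly varying with index $1/2$, and
$$\mathbb P^*(|X_n|\ge n^{1/3})\to1.\tag{4.1}$$

**Step 1: recurrence.** When the walk first reaches level $k$, the subtree at its position is independent of the past under the annealed law. So with $\mathbb P^*$-probability at least $\lim_ms_m$, it reaches level $k$ and never goes below it again. Take $k=\lceil a_n\rceil$. By (a), with probability tending to 1 the height exceeds $2a_n$ and later falls below $a_n/2$. Hence $\lim s_m=0$ and the walk is a.s. recurrent.

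We use the transience criterion of [LP] and [F, Theorem 1.1]: if $N$ is bounded, the marks are bounded away from $0$ and $\infty$, and $\min_{[0,1]}\rho>1$, then the walk is transient on survival.

Suppose $\rho>1$ on $[0,1]$. Keep only the children of index at most $R$ whose marks lie in $[1/R,R]$. By monotone convergence and compactness, the criterion applies to this subtree for large $R$. By Rayleigh monotonicity, this contradicts recurrence.

If $\rho(t)<1$ for some $t\in(0,1]$, then $\sum_xw_x^t<\infty$, and so $\sum_xw_x<\infty$. The walk is then positive recurrent, contradicting (4.1). Thus $\rho\ge1$ on $[0,1]$, and $\rho(t)=1$ for some $t\in(0,1]$.

**Step 2: $\rho(1)=1$, and $\rho(q)<1$ for some $q>1$.** Suppose $\rho\ge1$ on $[t,\infty)$. The marks are not all equal to 1, because $\rho(t)<\mathbf EN$. So strict convexity gives $\rho(t+1/8)>1$. Choose $u\in(0,\infty)$ with $u\le8\log\rho(t+1/8)$. By convexity of $\log\rho$,
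$$\inf_{s\ge0}\big(\log\rho(t+s)-su\big)\ge-u/8 .$$
Let $(V_j)$ be the random walk with step law $E\phi(V_1)=\mathbf E\sum_iA_i^t\phi(\log A_i)$. Cramér's theorem, which needs no moment assumption [CP], says that $m^{-1}\log P(V_m\ge um)$ converges to this infimum. For $m=\lceil2u^{-1}\log n\rceil$ we get $P(V_m\ge2\log n)\ge n^{-1/4-o(1)}$.

Let $k=\lceil n^{1/3}\rceil$ and $\underline w_x=\min_{o<y\le x}w_y$. Let $\mathcal L$ be the set of vertices $x\neq o$ that are the first on their ancestral line to satisfy $w_x\ge n^2\underline w_x$ or $|x|=k$. An excursion hits $x$ with probability at most $\underline w_x/D$. Hence
$$P_\omega(|X_n|\ge k)\le \frac nD\sum_{x\in\mathcal L}\underline w_x .$$
By subadditivity of $a\mapsto a^t$ and the many-to-one formula,
$$\mathbf E\Big[\Big(\sum_{x\in\mathcal L}\underline w_x\Big)^t\Big]\le n^{-2t}+P\big(V_j-V_i<2\log n\text{ for all }1\le i\le j\le k\big).$$
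Splitting into blocks of length $m$ bounds the last probability by $\exp(-n^{1/12-o(1)})$. So $n\sum_{\mathcal L}\underline w_x\to0$ in probability, contradicting (4.1).

Therefore $\rho(q)<1$ for some $q>t$, and by convexity $\rho<1$ on $(t,q]$. Since $\rho\ge1$ on $[0,1]$, we have $t=1$. In particular §2.1 applies.

**Step 3: (H) holds.** From now on $\varepsilon$ is real. We use the following consequence of (2.1).

> **(M)** Given the environment outside the subtree of $x$, including $w_x$, both $F_x$ and $F_{x^-}$ are nonincreasing functions of $B_x$, and $B_x$ has the law of $B$.

By Chebyshev's association inequality, (M) gives $\mathbf Ed_k\le0$. Hence $\mathbf EJ_k\le(1+\mu)^{-k}$ by (2.7).

Take $\varepsilon=1/n$, so that $P_\omega(|X_n|=k)\le z^{-n}Q_k\le2Q_k$. Using (2.6), $\varepsilon U_k\le J_{k-1}$ and $B\ge\varepsilon D$, and summing over $k\le n$, we get
$$\mathbf E^*\big[D\,P_\omega(|X_n|\ge n^{1/3})\big]\le Cn^3(1+\mu)^{-n^{1/3}} .$$
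By (4.1), the left side stays bounded away from 0. So $\mu(1/n)=O(n^{-1/3}\log n)$, and $b(1/n)\ge n^{-3/4}$ for large $n$.

The conditional mean of $B$ given the first generation is $bD$. Thus $\mathbf E\psi(bD)\le\mathbf E\psi(B)\le1/n$, which gives $\mathbf P(D\ge n^{3/4})\le2/n$. Hence $\mathbf ED^q<\infty$ for $q<4/3$. With Step 2, this proves (H) for some $q_0$. In particular $\mathbf EW=1$.

**Step 4: $b$ is regularly varying with index $1/2$.** Let $\mathcal T$ be independent of the walk, with $P(\mathcal T=j)=(1-z)z^j$. Then $P_\omega(X_{\mathcal T}=x)=(1-z)\nu(x)F_x/B$, and $(1-z)/B\sim\mu/(2W)$. By (2.13), $\mu|X_{\mathcal T}|$ converges in law to a standard exponential variable.

For $\varepsilon=1/n$, (a) shows that $|X_{\mathcal T}|/a_n$ converges in law to $|Z|$ evaluated at an independent exponential time of mean 2. This variable is also standard exponential. Hence $a_n\mu(1/n)\to1$. By monotonicity, $\mu$ and $b=\varepsilon/\mu$ are regularly varying with index $1/2$. By concavity, $\varepsilon b'/b\to1/2$.

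**Step 5: large values of $B$ are negligible.** Let $g(u)=\varepsilon+(1-\varepsilon)u^2/(1+u)^2$, an increasing function. From (2.1),
$$\beta=g(B)+f^2B,\qquad\beta'=\frac1{1+B}+f^2B'.$$
Iterate these identities. In the first, the remainder after $k$ generations has mean at most $z^{2k}b$, which tends to 0. We obtain
$$B=\sum_{x\ne o}w_xF_{x^-}^2\,g(B_x),\qquad B'\ge\sum_{x\ne o}\frac{w_xF_{x^-}^2}{1+B_x}.$$
Let $M=\mathbf E\sum_{x\ne o}w_xF_{x^-}^2$, which is finite. By (M), the association inequality and Jensen's inequality,
$$b\le M\,\mathbf Eg(B),\qquad b'\ge\mathbf EB'\ge M/(1+b).$$
Thus $\mathbf Eg(B)\ge b/((1+b)b')=(2+o(1))\varepsilon$. It follows that $\mathbf E[B^2/(1+B)^2]\ge(1+o(1))\varepsilon$. Subtracting this from $\mathbf E\psi(B)\le\varepsilon$ gives
$$\mathbf E\frac{B^3}{(1+B)^2}=o(\varepsilon).\tag{4.2}$$

**Step 6: transfer to $W$.** Fix $1<q<q_1<q_0$ and $R>1$. We split $\mathbf E[\psi(B)^q]$ into three parts.

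* The event $B\le\delta$ contributes at most $\delta^{2q-2}\varepsilon$, by (2.4).
* The event $\delta<B\le R$ contributes $o(\varepsilon)$, by (4.2).
* On $B>R$ we have $\psi(B)\le2R\,\psi(B/R)$. By Lemma 1, this event contributes at most $(2R)^q\Theta_q(b/R)$.

Since $\psi$ is 1-Lipschitz, (2.10) gives $\Theta_q(b)\le C\,\mathbf E[\psi(B)^q]$. As $\delta$ is arbitrary,
$$\Theta_q(b)\le o(\varepsilon)+C_1R^q\,\Theta_q(b/R),$$
with $C_1$ independent of $R$.

Let $\varepsilon(s)$ be the inverse function of $b$. It is regularly varying with index 2. Put $\Lambda(s)=\Theta_q(s)/\varepsilon(s)$, and choose $R$ with $2C_1R^q\le R^{q_1}$. Then
$$\Lambda(s)\le o(1)+R^{q_1-2}\Lambda(s/R)\qquad(s\downarrow0).$$
We know that $\Lambda(s)\le s^{q_0-2-o(1)}$, so $R^{(q_1-2)j}\Lambda(sR^{-j})\to0$ as $j\to\infty$. Since $R^{q_1-2}<1$, iteration gives $\Lambda(s)\to0$.

Finally, $\varepsilon(s)\le2\mathbf E\psi(sW)\le2s^2L(1/s)+C\Theta_q(s)$. So $\varepsilon(s)\le Cs^2L(1/s)$ for small $s$, and
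$$\mathbf P(W>1/s)\le4\Theta_q(s)=o(s^2L(1/s)).$$
Hence $L(2u)-L(u)\le4u^2\mathbf P(W>u)=o(L(u))$. So $L$ is slowly varying, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

By Step 1 of §3, (H) holds with $q_0=2$, and $b\sim\sqrt{\varepsilon/\eta}$ as $\varepsilon\downarrow0$. By (2.3) and Lemma 2, on $\Sigma$ we have $|b|\asymp h$ and, $\mathbf P^*$-a.s., $K^{-1}h\le|B|\le Kh$. Put
$$\Delta(h)=\mathbf E[W^2\min(1,hW)],\qquad\tilde\Delta(h)=\sqrt{h\Delta(h)},\qquad \tilde\Delta_n=\tilde\Delta(n^{-1/2}).$$
Both functions are nondecreasing, tend to 0 with $h$, and become nonincreasing when divided by $h$. For $h\le1$ we have $ch\le\tilde\Delta(h)\le C\Delta(h)$. If $\mathbf EW^3=\infty$, then $h=o(\Delta(h))$ and $\tilde\Delta(h)=o(\Delta(h))$.

### 5.1 The deterministic term

For $q\in\{3/2,2\}$ we have $\psi(u)^q\le u^2\min(1,u)$, so $\Theta_q(h)\le h^2\Delta(h)$. Also
$$|\mathbf E\psi(bW)-\eta b^2|=\Big|\mathbf E\frac{(bW)^3}{1+bW}\Big|\le Ch^2\Delta(h).$$
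By (2.4) and (2.11), $\eta b^2=\varepsilon(1+O(\Delta(h)))$ on $\Sigma$. Decrease $r$ if necessary. Continuity from the positive axis fixes the square root, and we get
$$\mu=\mu_0\big(1+O(\Delta(h))\big),\qquad\mu_0:=\sqrt{2\eta\lambda}.\tag{5.1}$$
In particular, on $\Sigma$ we have $\operatorname{Re}\mu\ge ch$, $\gamma=e^{-\mu+O(h^2)}$ and $|\gamma|\le e^{-ch}$.

### 5.2 The fluctuations of the environment

**Lemma 5.** *If $\phi\ge0$ and $\mathbf E\phi<\infty$, then $\sup_k\mathsf S_k\phi<\infty$ a.s.*

*Proof.* This is a standard truncation argument. Let $(V_j)$ be the walk of §4, Step 2, with $t=1$. It is transient, since $Ee^{V_1}=\rho(2)<1$. So its expected number of visits to a unit interval is bounded uniformly over intervals. For $u>0$, the many-to-one formula gives
$$\mathbf E\sum_x\min(1,uw_x)^2=u\sum_jEe^{-|V_j+\log u|}\le Cu .$$
Hence $\mathbf E\sum_x\min(1,w_x\phi_x)^2<\infty$. In particular, $w_x\phi_x>1$ for only finitely many $x$.

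Given the first $k$ generations, $\sum_{|x|=k}\min(1,w_x\phi_x)$ has mean at most $Y_k\mathbf E\phi$. Its expected conditional variances are summable in $k$. So it is at most $Y_k\mathbf E\phi+o(1)$ a.s. ∎

**Lemma 6.** *$\mathbf P^*$-a.s., for all $\lambda\in\Sigma$,*
$$\sum_{k\ge0}\Big|Q_k-\frac\mu\lambda e^{-k\mu}\Big|\le K\frac{\tilde\Delta(h)}{|\lambda|}.$$

*Proof.* We first show that
$$\Xi:=\sum_{m\ge0}\ \sup_{\lambda\in\Sigma}\frac{|\Phi^{(m)}|}{\tilde\Delta(h)}\in L^2(\mathbf P).$$
Write $\Phi^{(m)}=b\,\mathsf S_m(W-1)+\mathsf S_m(B-bW)$. The first term is handled by (2.9) and $|b|\le C\tilde\Delta(h)$.

The second term is holomorphic in $\lambda$. By (2.9) and (2.10), on $\Sigma'$,
$$\|\mathsf S_m(B-bW)\|_2\le C\theta^mh\sqrt{\Delta(h)}=C\theta^mh^{1/2}\tilde\Delta(h).$$
On $\Sigma\cap\{2^{-j-1}r\le|\lambda|\le2^{-j}r\}$, the sub-mean-value inequality bounds the supremum of its squared modulus by $C$ times the area average over $\Sigma'\cap\{2^{-j-2}r\le|\lambda|\le2^{-j+1}r\}$. So the supremum of $|\mathsf S_m(B-bW)|/\tilde\Delta(h)$ on this piece has $L^2$ norm at most $C\theta^m2^{-j/4}$. Summing over $j$ and $m$ proves $\Xi\in L^2$.

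By Lemma 5, $\sup_j\mathsf S_j(\Xi^2)\le K$. By Cauchy–Schwarz and Lemma 4,
$$\sum_{y\ne o}w_y|\nabla F_y|\,\Xi_y\le(C|B|)^{1/2}\Big(\sum_j\frac{\mathsf S_j(\Xi^2)}{(1+hj)^2}\Big)^{1/2}\le K .$$
So (2.8) gives $\sum_k|d_k|\le K\tilde\Delta(h)$.

Since $|\mu|\le Ch$ and $|\gamma|\le e^{-ch}$, (2.7) gives $\sum_k|J_k-B\gamma^k|\le K\tilde\Delta(h)$. Consequently
$$\sum_k|J_k|\le K,\qquad\sum_k|U_k-B\gamma^k/b|\le K\tilde\Delta(h)/h .$$
Inserting these bounds into (2.6) yields
$$\sum_k\big|Q_k-(1+z\gamma)\gamma^k/b\big|\le K\tilde\Delta(h)/h^2 .$$
Finally, $(1+z\gamma)/b=(\mu/\lambda)(1+O(h))$, and $\sum_k|\gamma^k-e^{-k\mu}|\le C\sum_kkh^2e^{-chk}\le C$. These two replacements cost $O(1/h)$, which is $O(\tilde\Delta(h)/h^2)$. ∎

### 5.3 The upper bounds

On $\Gamma_n$ we have $\tilde\Delta(h)\le|n\lambda|^{1/2}\tilde\Delta_n$, and likewise for $\Delta$. Also $\nu(\{|x|\le n\})\le Kn$. So (2.14) and Lemma 6 give
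$$\sum_{k\le n,\ k\equiv n}\Big|P_\omega(|X_n|=k)-\frac1{\pi i}\int_{\Gamma_n}e^{n\lambda}\frac\mu\lambda e^{-k\mu}\,d\lambda\Big|\le K\tilde\Delta_n.\tag{5.2}$$
By (5.1), $\sum_k|\mu e^{-k\mu}-\mu_0e^{-k\mu_0}|\le C\Delta(h)$. So replacing $\mu$ by $\mu_0$ in (5.2) costs $O(\Delta_n)$.

After this replacement, the substitution $s=n\lambda$ and (2.15) show that the integral term equals $2a_n^{-1}p(k/a_n)+O(e^{-cn})$. The Gaussian terms with $k>n$ have an exponentially small sum. This proves (1.3).

The Riemann sums of $p$ with mesh $2/a_n$ have error $O(n^{-1/2})$, uniformly over intervals. So the upper bound in (1.4) follows.

### 5.4 The lower bound

The distribution function of $|X_n|/a_n$ is constant on $[0,1/a_n)$. So the Kolmogorov distance is at least $cn^{-1/2}$. This suffices when $\mathbf EW^3<\infty$. Assume from now on that $\mathbf EW^3=\infty$.

For $s\in n\Sigma$, define $g_n(s)$ by
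$$a_n\mu=\sqrt{2s}\,\big(1-\Delta_ng_n(s)\big),\qquad \lambda=s/n .$$
The functions $g_n$ are deterministic and holomorphic, and (5.1) gives $|g_n(s)|\le C(1+|s|^{1/2})$.

For real $\varepsilon$, (2.4) and Lemma 1 give
$$\frac\varepsilon{1+b}\le\mathbf E\psi(bW)=\eta b^2-\mathbf E\frac{(bW)^3}{1+bW}\le b^2\big(\eta-\tfrac12\Delta(b)\big).$$
Thus $\mu^2\le2\lambda(1+b)(\eta-\frac12\Delta(b))$. Since $b\asymp h=o(\Delta(h))$, it follows that
$$g_n(1)\ge c>0\qquad\text{for large }n.\tag{5.3}$$

Fix an environment satisfying (5.2), and suppose that the Kolmogorov distance is $o(\Delta_n)$ along a subsequence. By Montel's theorem we may assume that, along it, $g_n\to g$ locally uniformly on $\{s\neq0:|\arg s|<3\pi/4\}$.

Fix $y>0$ and sum the terms in (5.2) over $k\le ya_n$. Since
$$\sum_{k\le ya_n,\ k\equiv n}\mu e^{-k\mu}=\tfrac12(1-e^{-ya_n\mu})+O(h),$$
comparison with the integral of (2.15) over $[0,y]$ gives
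$$P_\omega(|X_n|\le ya_n)-P(|Z_1|\le y)=\frac1{2\pi i}\int_{n\Gamma_n}e^s\big(e^{-y\sqrt{2s}}-e^{-ya_n\mu}\big)\frac{ds}s+O(K\tilde\Delta_n).$$
The bracket is bounded by $Cy|s|\Delta_n$, and $\tilde\Delta_n=o(\Delta_n)$. Divide by $\Delta_n$ and use dominated convergence. We find that
$$v(t,y):=\frac1{2\pi i}\int_\Gamma e^{ts}e_s(y)g(s)\,ds$$
vanishes at $t=1$ for every $y>0$.

The function $v$ is real-analytic in $t>0$ and satisfies $\partial_t^jv=2^{-j}\partial_y^{2j}v$ for all $j$. So all its time derivatives vanish at $t=1$, and $v\equiv0$. For real $\sigma>1$, Fubini's theorem and Cauchy's formula now give
$$0=\int_0^\infty e^{-\sigma t}v(t,y)\,dt=\frac1{2\pi i}\int_\Gamma\frac{e_s(y)g(s)}{\sigma-s}\,ds=e_\sigma(y)g(\sigma).$$
Both are justified because $e_s(y)$ decays like $e^{-cy|s|^{1/2}}$ on and to the right of $\Gamma$. Hence $g\equiv0$, contradicting (5.3). This proves the lower bound in (1.4). ∎

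## References

[AR] E. Aïdékon, L. de Raphélis, Scaling limit of the recurrent biased random walk on a Galton–Watson tree, *Probab. Theory Relat. Fields* 169 (2017), 643–666.

[BD] N. H. Bingham, R. A. Doney, Asymptotic properties of supercritical branching processes I: the Galton–Watson process, *Adv. Appl. Probab.* 6 (1974), 711–731.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.

[CP] R. Cerf, P. Petit, A short proof of Cramér's theorem in $\mathbb R$, *Amer. Math. Monthly* 118 (2011), 925–931.

[DS] A. Dembo, N. Sun, Central limit theorem for biased random walk on multi-type Galton–Watson trees, *Electron. J. Probab.* 17 (2012), no. 75.

[EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[F] G. Faraud, A central limit theorem for random walk in a random environment on marked Galton–Watson trees, *Electron. J. Probab.* 16 (2011), 174–215.

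[Ha] P. Hall, *Rates of Convergence in the Central Limit Theorem*, Pitman, 1982.

[Hu] Y. Hu, Local times of subdiffusive biased walks on trees, arXiv:1412.4507.

[HS1] Y. Hu, Z. Shi, A subdiffusive behaviour of recurrent random walk in random environment on a regular tree, *Probab. Theory Relat. Fields* 138 (2007), 521–549.

[HS2] Y. Hu, Z. Shi, The slow regime of randomly biased walks on trees, *Ann. Probab.* 44 (2016); arXiv:1501.07700.

[K] A. Kagan, Scaling limit for local times and return times of a randomly biased walk on a Galton–Watson tree, arXiv:2310.07278.

[L] Q. Liu, On generalized multiplicative cascades, *Stochastic Process. Appl.* 86 (2000), 263–286.

[LP] R. Lyons, R. Pemantle, Random walk in a random environment and first-passage percolation on trees, *Ann. Probab.* 20 (1992), 125–136.

[PZ] Y. Peres, O. Zeitouni, A central limit theorem for biased random walks on Galton–Watson trees, *Probab. Theory Relat. Fields* 140 (2008), 595–629.

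[QX] D. Qian, Y. Xiao, Scaling limit of the random walk on a Galton–Watson tree with regular varying offspring distribution, arXiv:2309.09200.

[R] L. de Raphélis, Scaling limit of the subdiffusive random walk on a Galton–Watson tree in random environment, *Ann. Probab.* 50 (2022); arXiv:1608.07061.
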